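\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\widetilde M}
\newcommand{\E}{\mathcal E}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
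\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The exact range of the semiclassical vanishing theorem]
{Tunnelling, gap labels and the exact range of the semiclassical
vanishing theorem in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $K$-theory classes can label spectral gaps of a given
exponential width for semiclassical magnetic Schr\"odinger operators on the
universal cover of a closed manifold. They are exactly the classes induced
from the fundamental groups of an Agmon neighbourhood of the potential wells.
The wells may be degenerate or non-compact. In particular, the vanishing
theorem of Kordyukov, Mathai and Shubin holds without a Morse condition, at
all energies below the percolation level, and for exponentially narrow gaps.
The higher traces vanish for every fundamental group and every cocycle of
exponential growth, without property (RD). On surfaces we obtain the optimal
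exponent for the vanishing of the Hall conductance.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$,
with universal cover $p:\M\to M$ and fundamental group $\Gamma$. Fix a real
1-form $\mathbf A$ on $\M$ such that the magnetic field $d\mathbf A$ is
$\Gamma$-invariant. A Hermitian bundle $\E$ on $M$ with a Hermitian
connection $\nabla^\E$ gives the connection
$\nabla=\widetilde\nabla^\E+i\mathbf A$ on the lifted bundle $\tE$. We study
\begin{equation}\label{ham}
H(\mu)=\mu\nabla^*\nabla+B+\mu^{-1}V\quad\text{in }L^2(\M,\tE),
\qquad \mu\to0,
\end{equation}
where $B$ and $V$ are smooth self-adjoint endomorphisms lifted from $M$. This
operator commutes with a projective action of $\Gamma$, whose multiplier is
denoted by $\sigma$. For real $\lambda\notin\spec H(\mu)$, the projection
$E(\lambda)=\chi_{(-\infty,\lambda]}(H(\mu))$ lies in
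$\fA=C^*_r(\Gamma,\bar\sigma)\otimes\K$. The \emph{label} of the gap is
\[
[E(\lambda)]\in\widetilde K_0(C^*_r(\Gamma,\bar\sigma))
=K_0(C^*_r(\Gamma,\bar\sigma))/\Z[1].
\]

The potential is of \emph{Morse type} if $V\ge0$ and if, at every point $x_0$
where $V$ is not invertible, $V(x_0)=0$ and $V(x)\ge c|x-x_0|^2$ nearby. For
such $V$, and for a fixed $\lambda$ outside the spectra of the harmonic
oscillators at the zeros of $V$, Kordyukov, Mathai and Shubin \cite{KMS}
proved that $E(\lambda)$ is Murray--von Neumann equivalent, for small $\mu$,
to $\id\otimes E^0$ with $E^0$ of finite rank. Hence the label is zero. This
extended a theorem of Nakamura and Bellissard \cite{NB}. Kordyukov and
Manuilov \cite{KM} later proved a vanishing theorem in the Roe algebra for
non-periodic scalar potentials. They allow arbitrary uniformly bounded and
uniformly separated wells, energies of order $\mu^{-1}$, and gaps of width at
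least $e^{-o(1)/\mu}$. We remove the restriction on the wells, pass to
exponentially narrow gaps, and find exactly where vanishing stops.

Fix a continuous function $v:M\to\R$. It will be a lower bound for $V$, for
instance its lowest eigenvalue. For $\Lambda>\min v$, let $d_\Lambda$ be the
Agmon pseudo-distance of the degenerate metric $(v-\Lambda)_+g$, on $M$ or on
$\M$. For $s>0$ put
\[
Z=\{v<\Lambda\},\qquad \rho_\Lambda=d_\Lambda(\cdot,Z),\qquad
\Omega=\Omega(\Lambda,s)=\{x\in M:2\rho_\Lambda(x)<s\}.
\]
For each component $\Omega_j$ of $\Omega$, let $\Gamma_j$ be the image of
$\pi_1(\Omega_j)$ in $\Gamma$. Define the subgroup
\[
G(\Lambda,s)=\sum_j\operatorname{im}\Bigl(K_0(C^*_r(\Gamma_j,\bar\sigma))
\longrightarrow\widetilde K_0(C^*_r(\Gamma,\bar\sigma))\Bigr).
\]
It does not change when a $\Gamma_j$ is replaced by a conjugate. All the
$\Gamma_j$ are trivial if and only if $s\le S(\Lambda)$, where
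\[
S(\Lambda)=2\inf_l\max_l\rho_\Lambda .
\]
Here and below, $l$ runs over the non-contractible loops in $M$. Since
$\rho_\Lambda>0$ wherever $v>\Lambda$, we have $S(\Lambda)>0$ for every
$\Lambda$ below the \emph{percolation level} $\inf_l\max_l v$. We consider all
$\lambda\in\R$ such that
\begin{equation}\label{gap}
\mu\lambda\le\Lambda',\qquad \dist(\lambda,\spec H(\mu))\ge e^{-s'/\mu}.
\end{equation}

After a fundamental domain $\F$ has been chosen, an invariant operator has an
expansion $A=\sum_\ga T^L_\ga\otimes A(\ga)$ (see Section~\ref{s:prel}). We
write $\|A\|_a=\sum_\ga e^{a\ell(\ga)}\|A(\ga)\|$, where $\ell$ is a fixed
word length on $\Gamma$.

\begin{mainthm}[Semiclassical localization and vanishing in $K$-theory]
\label{main1}
Let $\Lambda'<\Lambda$, $0<s'<s$ and $\beta\ge0$. There are $\mu_0,\kappa>0$
and a fundamental domain $\F$, depending only on these numbers and on
$(M,g,v)$, with the following property. Suppose that $V\ge v$, $B\ge-\beta$,
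$0<\mu<\mu_0$, and that $\lambda$ satisfies \eqref{gap}.
\begin{enumerate}
\item The label $[E(\lambda)]$ belongs to $G(\Lambda,s)$.
\item If $s\le S(\Lambda)$, there are a finite rank projection $E^0$ in
$L^2(\F,\tE)$ and a unitary $Y\in1+\fA$ such that
\[
E(\lambda)=Y(\id\otimes E^0)Y^*,\qquad
\|Y-1\|_{\kappa/\mu}\le e^{-\kappa/\mu}.
\]
\end{enumerate}
\end{mainthm}

The constants are independent of the bundle, the connection and the magnetic
field. All of these, as well as $B$ and $V$, may therefore vary with $\mu$. In
the situation of \cite{KMS}, part (2) applies with any small $\Lambda>0$,
because there $\lambda$ stays at a fixed distance from the spectrum
\cite[Theorem 1]{KMS}.

The group $G(\Lambda,s)$ cannot be replaced by a smaller set, for any $M$,
$\mathbf A$, $v$, $\Lambda$ or $s$.

\begin{mainthm}[Realization of gap labels]\label{main2}
Let $\xi\in G(\Lambda,s)$. There are $\Lambda'<\Lambda$, $s'\in(0,s)$ and
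operators \eqref{ham} on a fixed trivial bundle such that, for every small
$\mu$, some $\lambda$ satisfies \eqref{gap} and $[E(\lambda)]=\xi$. One can
achieve either of the following.
\begin{enumerate}
\item $\nabla^\E$, $B$ and $V$ do not depend on $\mu$, $V\ge v$, the potential
$V-\Lambda'$ is of Morse type, and $\lambda=\Lambda'/\mu$.
\item Provided $v$ is smooth, $V=v\cdot\id$ and $B=0$, while $\nabla^\E$
depends on $\mu$.
\end{enumerate}
\end{mainthm}

Thus the best exponent for a gap with label $\xi$ below the level $\Lambda$ is
exactly
\[
\inf\{s>0:\xi\in G(\Lambda,s)\},
\]
and vanishing holds for all $\Lambda'<\Lambda$, $s'<s$ and all operators with
$V\ge v$ \emph{if and only if} $G(\Lambda,s)=0$. Since $\Omega=M$ for large
$s$, every element of $\widetilde K_0(C^*_r(\Gamma,\bar\sigma))$ labels a gap
of an operator with Morse type potential. The rank of the bundle in
Theorem~\ref{main2} comes out of the construction. We do not claim optimality
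for a prescribed bundle and connection, and we do not treat the critical
exponent itself.

Physically, two wells at Agmon distance $d$ are coupled with amplitude about
$e^{-d/\mu}$. A gap which is wider than this survives when the coupling is
removed. The crystal then splits into clusters with symmetry groups
$\Gamma_j$, and only these clusters can carry a label.

In \cite{KMS} the vanishing of the higher traces $\tau_c\#\Tr$ requires
property (RD) for $\Gamma$ and polynomial growth of the cocycle $c$. The first
assumption can be dropped and the second weakened.

\begin{maincor}[Vanishing of higher traces without property (RD)]\label{main3}
In the situation of Theorem~\ref{main1}(2), let $c$ be a normalised group
cocycle of even degree $k>0$ with
$|c(\ga_1,\dots,\ga_k)|\le Ce^{a(\ell(\ga_1)+\dots+\ell(\ga_k))}$, $a\ge0$. If
$\mu a\le\kappa$, then the series defining the higher trace of $E(\lambda)$
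converges absolutely, and
\[
\tau_c\#\Tr(E(\lambda),\dots,E(\lambda))=0.
\]
Moreover, the range of $E(\lambda)$ has an orthonormal basis consisting of the
magnetic translates of finitely many sections $w_i$ with
$\sum_\ga e^{\kappa\ell(\ga)/\mu}\|w_i\|_{L^2(\ga\F)}\le2$.
\end{maincor}

On a surface, $G(\Lambda,s)$ jumps at a single value of $s$, namely at
\[
S_H(\Lambda)=2\sup_l\min_l\rho_\Lambda .
\]

\begin{maincor}[The sharp threshold for the Hall conductance]\label{main4}
Let $M$ be a closed oriented surface of positive genus. Then
\[
G(\Lambda,s)=0\ \text{ for }s<S_H(\Lambda),\qquad
G(\Lambda,s)=\widetilde K_0(C^*_r(\Gamma,\bar\sigma))\ \text{ for }
s>S_H(\Lambda).
\]
In particular, let $\M$ be the Euclidean or the hyperbolic plane. If $V\ge v$,
$\Lambda'<\Lambda$ and $0<s'<S_H(\Lambda)$, then for small $\mu$ the Hall
conductance vanishes at every $\lambda$ satisfying \eqref{gap}. This assertion
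is false for every $s'>S_H(\Lambda)$.
\end{maincor}

Here $S_H(\Lambda)>0$ as soon as $\{v>\Lambda\}$ contains one non-contractible
loop. For example, take $v=\sin^2x_1+q\sin^2x_2$ on $\R^2/\pi\Z^2$ with $q>1$.
The wells in $\R^2$ are bounded only up to the level $1$, whereas the
corollary applies up to the level $q$.

The proof of Theorem~\ref{main1} combines Agmon's estimate \cite{Ag} with the
Birman--Schwinger resolvent formula. The Birman--Schwinger operator is
supported in the wells, so its off-diagonal part sees the full distance
between them. Its use in multi-well problems is classical \cite{KS}, and a von
Neumann algebra version of the Birman--Schwinger principle is in
\cite{KoMaSk}. The role of the Agmon distance in tunnelling is due to Helffer
and Sj\"ostrand \cite{HS84} and Simon \cite{Si}; see \cite{Ca} for infinitely
many wells. Related equivalence and triviality results are in \cite{Ko} for
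magnetic wells and in \cite{BY} for a matrix potential. The connection between
Wannier bases and free modules is studied in \cite{LT} for groups of
polynomial growth.

Particular lattice models with non-trivial topology, such as Harper's, were
derived from continuum operators by Helffer and Sj\"ostrand \cite{HS88} and,
in strong fields, by Shapiro and Weinstein \cite{SW}. Theorem~\ref{main2}
solves an inverse problem, in which the class, the metric and the barrier are
prescribed. Its proof uses a self-adjoint form of Higman's linearization trick
\cite{Hi}, and the exact zero modes of Witten Laplacians \cite{Wi} to keep all
the wells in resonance. Part (2) also uses the ponderomotive effect, familiar
in physics, by which an oscillating vector potential acts as a scalar one.

In Section~\ref{s:nonper} we show that the same method extends the
non-periodic theorem of \cite{KM} to exponentially narrow gaps.

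\section{Preliminaries}\label{s:prel}

\subsection{Magnetic translations and twisted group algebras}
We follow the conventions of \cite[Section 1]{KMS}. The magnetic translation
$T_\ga$ is the composition of the deck transformation $\ga$ with
multiplication by a function of modulus one, determined by $\mathbf A$. It
commutes with $\nabla$ and with endomorphisms lifted from $M$, and
$T_\ga T_{\ga'}=\sigma(\ga,\ga')T_{\ga\ga'}$. An operator is \emph{invariant}
if it commutes with all $T_\ga$. On $\ell^2(\Gamma)$ put
$T^L_\ga\delta_{\ga'}=\bar\sigma(\ga,\ga')\delta_{\ga\ga'}$. For a subgroup
$\Gamma'$, the span of the $T^L_\ga$ with $\ga\in\Gamma'$ is
$\C(\Gamma',\bar\sigma)$, and its norm closure is $C^*_r(\Gamma',\bar\sigma)$.

A fundamental domain is a relatively compact Borel set $\F\subset\M$ meeting
each orbit once. The unitary $u\mapsto\sum_\ga\delta_\ga\otimes(T_\ga u)|_\F$
identifies $L^2(\M,\tE)$ with $\ell^2(\Gamma)\otimes L^2(\F,\tE)$. A bounded
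invariant operator then becomes
\[
A=\sum_\ga T^L_\ga\otimes A(\ga),\qquad A(\ga)=1_\F T_\ga A1_\F .
\]
For $F,F'\subset\F$ we have
$\|1_FA(\ga)1_{F'}\|=\|1_{\ga^{-1}F}A1_{F'}\|$. For $a\ge0$, the operators
with $\|A\|_a<\infty$ form a unital Banach $*$-algebra $\B_a$, and
$\|A\|\le\|A\|_a$. There are $c_0,C_0,a_0>0$ such that
\begin{equation}\label{word}
\dist(\ga\F,\F)\ge c_0\ell(\ga)-C_0,\qquad
\sum_\ga e^{-a_0\ell(\ga)}<\infty,
\end{equation}
where $\dist$ is the Riemannian distance.

The algebra $\fA=C^*_r(\Gamma,\bar\sigma)\otimes\K(L^2(\F,\tE))$ is the norm
closure of the invariant operators with finitely many non-zero coefficients,
all of them compact. It does not depend on $\F$.

Let $u_1,\dots,u_N$ be compactly supported sections whose translates
$T_\ga u_i$ are mutually orthogonal. Define
$J:\ell^2(\Gamma)\otimes\C^N\to L^2(\M,\tE)$ by
$J(\delta_\ga\otimes e_i)=T_\ga^{-1}u_i$. For invariant $A$,
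\begin{equation}\label{compress}
J^*AJ=\sum_{\ga,i,j}(AT_\ga u_j,u_i)\,T^L_\ga\otimes e_{ij},
\end{equation}
where $e_{ij}$ are the matrix units. If $\|u_i\|=1$ for all $i$ and
$q\in M_N(C^*_r(\Gamma,\bar\sigma))$ is a projection, then $[JqJ^*]=[q]$. This
is the definition of the Morita isomorphism when the $u_i$ vanish outside
$\F$, and for two systems $J,J'$ the element $J'qJ^*\in\fA$ implements an
equivalence. In particular, labels do not depend on $\F$.

\subsection{Agmon's estimate}

\begin{lemma}\label{agmon}
Let $P=\mu^2\nabla^*\nabla+\mathcal V$ on a complete Riemannian manifold,
where $\nabla$ is any Hermitian connection and $\mathcal V$ is a bounded
self-adjoint endomorphism. Suppose that $\mathcal V-\re z\ge b+\eta$, where
$\eta>0$ and $b\ge0$ is a continuous function. Let $d$ be the pseudo-distance
of the metric $bg$. Then, for all Borel sets $F,F'$,
\[
\|1_F(P-z)^{-1}1_{F'}\|\le\eta^{-1}e^{-d(F,F')/\mu}.
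\]
\end{lemma}

\begin{proof}
The function $\phi=\min\{d(\cdot,F'),d(F,F')\}$ is bounded and Lipschitz, and
$|d\phi|^2\le b$ almost everywhere. For $u$ in the domain of $P$ and
$w=e^{\phi/\mu}u$,
\[
\re(e^{\phi/\mu}(P-z)u,w)=\mu^2\|\nabla w\|^2
+((\mathcal V-\re z-|d\phi|^2)w,w)\ge\eta\|w\|^2 .
\]
Hence $\|e^{\phi/\mu}(P-z)^{-1}e^{-\phi/\mu}\|\le\eta^{-1}$. Finally, $\phi=0$
on $F'$ and $\phi=d(F,F')$ on $F$.
\end{proof}

Let $P$ be invariant. Taking $z$ very negative and $b$ a large constant, we
see from \eqref{word} that $\|(P-z)^{-1}\|_0<\infty$. The coefficients of the
resolvent are compact by Rellich's theorem. Thus $(P-z)^{-1}\in\fA$, and so
$f(P)\in\fA$ for all $f\in C_0(\R)$. This proves that $E(\lambda)\in\fA$ when
$\lambda$ lies in a gap.

\section{Semiclassical localization of spectral projections}

We first prove an operator-theoretic statement and then apply it to
\eqref{ham}.

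\subsection{A general result on equivalence of projections}
Let $P$ and $W$ be self-adjoint operators in a Hilbert space, with $W$
bounded, and put $P_0=P+W^2$. Assume that
\[
P\ge\zeta_0+1,\qquad P_0\ge\zeta+\eta,\qquad \dist(\zeta,\spec P)\ge\delta,
\]
where $\zeta_0<\zeta$, $\eta>0$ and $0<\delta\le1$. Let $\mathcal C$ be the
boundary of the rectangle $[\zeta_0,\zeta]+i[-1,1]$. For $z\in\mathcal C$ put
\[
X(z)=(P_0-z)^{-1}W,\qquad K(z)=W(P_0-z)^{-1}W.
\]
Let $\B$ be a unital Banach $*$-algebra of bounded operators, with isometric
involution and with norm $|\cdot|_\B\ge\|\cdot\|$. Let $\fD\subset\B$ be a
$C^*$-algebra of operators. We assume that
\begin{itemize}
\item the two norms agree on $\fD+\C1$;
\item $X$ and $K$ are continuous functions $\mathcal C\to\B$;
\item there are continuous $X_d,K_d:\mathcal C\to\fD$ with
$|X-X_d|_\B\le\eps_1$ and $|K-K_d|_\B\le\eps_2$.
\end{itemize}

\begin{prop}\label{abstract}
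Put $E=\chi_{(-\infty,\zeta]}(P)$ and
$\eps=\eps_1\log(2/\delta)+\eps_2/\delta$. There are $\eps_0,C>0$, depending
only on upper bounds for $\|W\|$, $\eta^{-1}$ and $\zeta-\zeta_0$, such that
the following holds if $\eps<\eps_0$. There exist a projection $Q\in\fD$ and a
unitary $Y\in\B$ with
\[
E=YQY^*,\qquad |E-Q|_\B+|Y-1|_\B\le C\eps,
\]
and $Y-1$ lies in the $C^*$-algebra generated by $E$ and $Q$.
\end{prop}

\begin{proof}
The resolvent identity gives
\begin{gather*}
(1-K(z))^{-1}=1+W(P-z)^{-1}W,\\
(P-z)^{-1}=(P_0-z)^{-1}+X(z)(1-K(z))^{-1}X(\bar z)^*.
\end{gather*}
Since $(P_0-z)^{-1}$ is holomorphic on the rectangle,
\begin{equation}\label{riesz}
E=-\frac1{2\pi i}\oint_{\mathcal C}X(z)(1-K(z))^{-1}X(\bar z)^*\,dz .
\end{equation}
We have $\|(1-K(z))^{-1}\|\le q(z):=1+\|W\|^2/\dist(z,\spec P)$. The distance
is at least $(\delta^2+y^2)^{1/2}$ at $z=\zeta+iy$, and at least $1$ on the
other three sides. Therefore
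\[
q\le C/\delta,\qquad \oint q\,|dz|\le C\log(2/\delta),\qquad
\oint q^2\,|dz|\le C/\delta .
\]
For small $\eps$ we have $q\eps_2\le1/4$ and $\eps_1\le1$. A Neumann series in
the operator norm shows that $1-K_d$ is invertible, with inverse of norm at
most $2q$. The inverse lies in $\fD+\C1$, so the same bound holds in $\B$. A
second Neumann series, this time in $\B$, gives
\[
|(1-K)^{-1}|_\B\le4q,\qquad |(1-K)^{-1}-(1-K_d)^{-1}|_\B\le8q^2\eps_2 .
\]
Also $|X_d|_\B=\|X_d\|\le C$, and hence $|X|_\B\le C$.

Let $E_d\in\fD$ be the self-adjoint part of the integral \eqref{riesz} with
$X,K$ replaced by $X_d,K_d$. Then
\[
|E-E_d|_\B\le C\oint(q\eps_1+q^2\eps_2)\,|dz|\le C\eps .
\]
So the spectrum of $E_d$ lies within $C\eps$ of $\{0,1\}$. The projection
$Q=\chi_{(1/2,\infty)}(E_d)$ belongs to $\fD$, and
$|Q-E_d|_\B=\|Q-E_d\|\le C\eps$. Finally take the standard intertwining
unitary \cite[Chapter I]{Ka}
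\[
Y=\bigl(1+(2E-1)(Q-E)\bigr)\bigl(1-(E-Q)^2\bigr)^{-1/2}.
\]
The binomial series for the last factor converges in $\B$, which gives the
remaining assertions.
\end{proof}

Only the first power of $\delta^{-1}$ occurs in $\eps$, and it multiplies only
$\eps_2$. This is what produces the sharp exponent.

\subsection{Proof of Theorem~\ref{main1}}\label{s:proof1}
Put
\[
P=\mu H(\mu),\quad W=(\Lambda-v)_+^{1/2},\quad \zeta=\mu\lambda,\quad
\delta=\mu e^{-s'/\mu},\quad \eta=(\Lambda-\Lambda')/3,
\]
and $\zeta_0=\min v-\eta-1$. Assume $\mu\le1$ and $\mu\beta\le\eta$. We may
suppose that $\zeta>\zeta_0$, since otherwise $E(\lambda)=0$. For
$\re z\le\zeta$ we have
\[
\mu B+V+W^2-\re z\ge(v-\Lambda)_++2\eta .
\]
Lemma~\ref{agmon} with $b=(v-\Lambda)_++\eta$ yields
\begin{equation}\label{two}
\|1_F(P_0-z)^{-1}1_{F'}\|\le\eta^{-1}
\exp\Bigl(-\mu^{-1}\max\{d_\Lambda(F,F'),\,\eta^{1/2}\dist(F,F')\}\Bigr).
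\end{equation}

Fix $s'<s_2<s_1<s$. The compact set $\Omega'=\{2\rho_\Lambda\le s_1\}$ is
covered by finitely many components $\Omega_1,\dots,\Omega_m$ of $\Omega$, and
each $\Omega'\cap\Omega_j$ is compact. Choose a component $\tO_j$ of
$p^{-1}(\Omega_j)$ with stabilizer $\Gamma_j$, and put
$\tO'_j=\tO_j\cap p^{-1}(\Omega')$. By lifting finitely many small balls we
obtain a fundamental domain $\F=\F_0\sqcup\F_1\sqcup\dots\sqcup\F_m$ with
$p(\F_0)=M\setminus\Omega'$ and $\F_j\subset\tO'_j$ for $j\ge1$.

Let $\tZ=p^{-1}(Z)$. The function $W$ vanishes outside $\tZ$, and the lift of
$\rho_\Lambda$ is $d_\Lambda(\cdot,\tZ)$. A path which leaves $\tO'_j$ contains
a point where $2\rho_\Lambda>s_1$. Hence, for $x\in\tZ\cap\tO'_j$ and
$y\notin\tO'_j$,
\begin{equation}\label{sep}
d_\Lambda(x,y)\ge s_1/2,\qquad\text{and}\qquad
d_\Lambda(x,y)\ge s_1\ \text{ if }y\in\tZ .
\end{equation}

Put
$\fD=\bigoplus_{j=1}^mC^*_r(\Gamma_j,\bar\sigma)\otimes\K(L^2(\F_j,\tE))
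\subset\fA$. For $A=X(z)$ or $A=K(z)$ define
\[
A_d=\sum_{j=1}^m\sum_{\ga\in\Gamma_j}T^L_\ga\otimes1_{\F_j}A(\ga)1_{\F_j}.
\]
By \eqref{word} and \eqref{two}, for small $\mu$ this series converges in
norm, uniformly in $z$. So $A_d$ is a continuous function with values in
$\fD$.

Consider a block $1_{\F_i}A(\ga)1_{\F_j}$ omitted from $A_d$. If $j=0$, it
vanishes. Otherwise $\ga^{-1}\F_i$ is disjoint from $\tO'_j$, and \eqref{sep}
applies. Choose $\theta\in(0,1)$ so small that
$(1-\theta)s_1-2\theta\eta^{1/2}C_0\ge s_2$, and put
$c_1=\theta\eta^{1/2}c_0/2$. Bound the maximum in \eqref{two} from below by
the convex combination with weights $1-\theta$ and $\theta$. This gives
\[
\|(K-K_d)(\ga)\|\le Ce^{-(s_2+2c_1\ell(\ga))/\mu},\qquad
\|(X-X_d)(\ga)\|\le Ce^{-(s_2/2+2c_1\ell(\ga))/\mu}.
\]
Let $a=c_1/\mu$. When $a\ge a_0$, summation gives
\[
\|K-K_d\|_a\le\eps_2:=Ce^{-s_2/\mu},\qquad
\|X-X_d\|_a\le\eps_1:=Ce^{-s_2/2\mu}.
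\]
The functions $X$ and $K$ are continuous in $\B_a$ by \eqref{two} and
dominated convergence. The number $\eps$ of Proposition~\ref{abstract}
satisfies
\[
\eps\le C\mu^{-1}\bigl(e^{-s_2/2\mu}+e^{-(s_2-s')/\mu}\bigr).
\]
All constants depend only on the data listed in the theorem.

Apply Proposition~\ref{abstract} with $\B$ the algebra of all bounded
operators. It shows that $E(\lambda)$ is equivalent in $\fA$ to a projection
in $\fD$, which proves (1).

If all $\Gamma_j$ are trivial, then $\fD+\C1$ consists of operators
$\id\otimes A$, and on these $\|\cdot\|_a$ is the operator norm. We can then
take $\B=\B_a$. This proves (2), with any positive
$\kappa<\min\{c_1,s_2/2,s_2-s'\}$. \qed

\subsection{Non-periodic operators}\label{s:nonper}
Consider the setting of \cite{KM}. Thus $\mathcal M$ is a non-compact
connected manifold of bounded geometry, $\nabla=d+i\mathbf A$, and $d\mathbf A$
and the scalar potential $V=v\ge0$ are bounded with all derivatives. For some
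$\Lambda_0$, the components $U_\alpha$ of $\{V<\Lambda_0\}$ are smooth domains
whose diameters are bounded above and whose mutual distances are bounded below
by a positive constant. Let $H(\mu)=\mu\nabla^*\nabla+\mu^{-1}V$. For
$\Lambda<\Lambda_0$ put $Z_\alpha=U_\alpha\cap\{V<\Lambda\}$.

\begin{thm}
Let $\Lambda'<\Lambda<\Lambda_0$ and
$0<s'<\inf_{\alpha\ne\alpha'}d_\Lambda(Z_\alpha,Z_{\alpha'})$. For small $\mu$
and every $\lambda$ satisfying \eqref{gap}, the class of $E(\lambda)$ in the
$K$-theory of the Roe algebra $C^*(\mathcal M)$ is zero.
\end{thm}

\begin{proof}
Fix $s$ strictly between $s'$ and the infimum, and define $P$ and $W$ as in
Section~\ref{s:proof1}. Use the operator norm, and let $\fD$ be the product of
the algebras of bounded operators on the spaces $L^2(U_\alpha)$. For $A=X,K$
put $A_d=\sum_\alpha1_{U_\alpha}A1_{U_\alpha}$.

Partition $\mathcal M$ into the $U_\alpha$ and the complement of their union.
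Let $F$ be a random union of these sets, each included independently with
probability $1/2$. Then $A-A_d$ is four times the expectation of
$1_FA1_{\mathcal M\setminus F}$. Since $V$ is Lipschitz, the distances
$\dist(Z_\alpha,\mathcal M\setminus U_\alpha)$ have a positive lower bound. So
\eqref{two} gives $\eps_2=Ce^{-s/\mu}$ and $\eps_1=Ce^{-c/\mu}$.

Proposition~\ref{abstract} gives $Q=\bigoplus Q_\alpha$ with
$\|E(\lambda)-Q\|\le1/2$. Hence
\[
\rank Q_\alpha\le2\Tr(1_{U_\alpha}E(\lambda)1_{U_\alpha})
\le2e^\lambda\Tr(1_{U_\alpha}e^{-H(\mu)}1_{U_\alpha}).
\]
The right side is bounded in $\alpha$, by the diamagnetic inequality and
bounded geometry. By \cite[Theorem 2.3]{KM}, a direct sum of projections of
uniformly bounded rank in the spaces $L^2(U_\alpha)$ lies in $C^*(\mathcal M)$
and has class zero. Also $E(\lambda)\in C^*(\mathcal M)$, by the argument
following Lemma~\ref{agmon}, since volumes of balls grow at most
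exponentially. Thus $Y-1\in C^*(\mathcal M)$ and $[E(\lambda)]=[Q]=0$.
\end{proof}

\section{Realization of $K$-theory classes by spectral gaps}

Fix $\xi\in G(\Lambda,s)$. We represent $\xi$ by a lattice Hamiltonian with
short hops, and then build an operator \eqref{ham} which reproduces this
Hamiltonian at low energy.

\subsection{A lattice Hamiltonian}
For an invertible self-adjoint matrix $h$ over $C^*_r(\Gamma,\bar\sigma)$, let
$[h]_-\in\widetilde K_0$ be the class of its negative spectral projection. By
homotopy invariance, $[L^*hL]_-=[h]_-$ whenever $L$ is connected to $1$
through invertible matrices.

Call a pair $(z^-,z^+)$ of points of $\M$ a \emph{bridge} if
$d_\Lambda(y,z^\pm)<s/2$ for some $y\in\tZ$, called its \emph{centre}. The two
ends may coincide. Given bridges $(z_i^-,z_i^+)$, $1\le i\le N$, call a
multiple of $T^L_\ga\otimes e_{ij}$ a \emph{local monomial} if $\ga$ maps an
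end of the $j$th bridge to an end of the $i$th. The adjoint of a local
monomial is local.

\begin{lemma}\label{lattice}
There are finitely many bridges and an invertible self-adjoint matrix
$h\in M_N(\C(\Gamma,\bar\sigma))$ which is a sum of local monomials and
satisfies $[h]_-=\xi$.
\end{lemma}

\begin{proof}
Since $-[q]=[1-q]$ in $\widetilde K_0$, the class $\xi$ is a finite sum
$\sum_j[q_j]$, where $q_j$ is a projection over $C^*_r(\Gamma_j,\bar\sigma)$.
Approximate $1-2q_j$ by a self-adjoint matrix $h_j$ over
$\C(\Gamma_j,\bar\sigma)$. Then $h=\bigoplus h_j$ is invertible and
$[h]_-=\xi$.

Let $\tO_j$ be a component of $p^{-1}(\Omega_j)$ with stabilizer $\Gamma_j$.
Each of its points is joined to $\tZ$ by a path of Agmon length less than
$s/2$, and such a path stays in $\tO_j$. So we can choose
$o_j\in\tZ\cap\tO_j$. Give each index of the block $h_j$ the bridge
$(o_j,o_j)$.

Write $h$ as a sum of terms $m+m^*$, where $m=wT^L_\ga\otimes e_{ii'}$,
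$w\in\C$, the indices $i,i'$ belong to one block $h_j$, and $\ga\in\Gamma_j$.
We replace these terms one at a time. Join $o_j$ to $\ga^{-1}o_j$ by a path in
$\tO_j$. It is covered by the open sets $\{d_\Lambda(\cdot,y)<s/2\}$,
$y\in\tZ$. Hence there are points $x_0=o_j,x_1,\dots,x_{2r}=\ga^{-1}o_j$ such
that consecutive points form bridges. (Repeat $x_0$ if necessary to make the
number of steps even and positive.) Add new indices $k_1,\dots,k_{2r}$ with
these bridges, and replace $m$ by
\[
e_{k_1i'}+\sum_{t=1}^{2r-1}e_{k_{t+1}k_t}
+(-1)^rwT^L_\ga\otimes e_{ik_{2r}} .
\]
All these monomials are local. The new matrix is
\[
\begin{pmatrix}h-m-m^*&F^*\\ F&A_r\end{pmatrix},\qquad
F=e_{k_1i'}+(-1)^r\bar w(T^L_\ga)^*\otimes e_{k_{2r}i},
\]
where $A_r$ is the adjacency matrix of a path with $2r$ vertices. The matrix
$A_r$ is invertible. The first column of its inverse is
$(0,1,0,-1,\dots,0,(-1)^{r-1})$, and the last column is the same sequence
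reversed. Therefore $F^*A_r^{-1}F=-(m+m^*)$, and the Schur complement of $A_r$
is $h$. So the new matrix equals $L^*(h\oplus A_r)L$ with $L$ block triangular
and unipotent. Since $A_r$ has scalar entries, the class is still $\xi$.
\end{proof}

\subsection{Tubes along the bridges}
Let $y_i$ be the centres of the bridges in Lemma~\ref{lattice}. The finitely
many inequalities defining the bridges are strict. So there are
$\Lambda'<\Lambda$, $0<t_0<t_1$ and $s'$ such that
\[
v(y_i)<\Lambda',\qquad d_{\Lambda'}(y_i,z_i^\pm)<t_0^2,\qquad 2t_1^2<s'<s .
\]
Put $b=(v-\Lambda')_+$. After moving the $y_i$ slightly, the points $p(y_i)$
are distinct and differ from all $p(z_j^\pm)$.

For each $z$ in the orbit of an end, choose a short geodesic
$l_z:[t_0,3t_1]\to\M$ with $l_z(t_0)=z$, in such a way that
$l_{\ga z}=\ga l_z$. Take its speed non-zero and so small that $l_z$ avoids
all orbits $\Gamma y_i$ and $b^{1/2}|\dot l_z|<2t_0$. There are smooth
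immersions $c_i:[-3t_1,3t_1]\to\M$ with
\begin{gather}
c_i(0)=y_i,\qquad c_i(\pm t)=l_{z_i^\pm}(t)\ \ (t\ge t_0),\qquad
c_i(t)\notin\textstyle\bigcup_j\Gamma y_j\ \ (t\ne0),\label{curve1}\\
b(c_i(t))^{1/2}|\dot c_i(t)|<2|t|\qquad(t\ne0).\label{curve2}
\end{gather}
To see this, start from paths from $y_i$ to $z_i^\pm$ of length less than
$t_0^2$ in the metric $bg$. Since $n\ge2$, we can round corners and avoid a
discrete set at an arbitrarily small cost in length. This gives one immersed
curve through $y_i$ with the required end segments. On each half, let $r$ be
the Riemannian arclength from $y_i$, and let $r_1$ be its value at the start
of the end segment. Choose a smooth function $k(r)>b^{1/2}$ on $(0,r_1]$ which
equals $2r$ near $0$, has the germ of $d(t^2)/dr$ prescribed by $l_z$ at
$r_1$, and has integral $t_0^2$. This is possible because $b=0$ near $y_i$ and
$\int_0^{r_1}b^{1/2}dr<t_0^2$. The parameter defined by $t^2=\int_0^rk$
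satisfies \eqref{curve2}.

Let $D=\{x=(t,x')\in\R\times\R^{n-1}:|x|\le3t_1\}$ and $f(x)=|x|^2$. Let
$\Sigma$ be the disjoint union of copies $D_1,\dots,D_N$ of $D$. Choose an
orthonormal normal frame $(\mathbf n_1,\dots,\mathbf n_{n-1})$ along each
$c_i$, and define $\pi:\Sigma\to\M$ on $D_i$ by
\[
\pi(t,x')=\exp_{c_i(t)}\Bigl(\epsilon\sum_j x'_j\mathbf n_j(t)\Bigr).
\]
We fix $\epsilon>0$ so small that the following hold.
\begin{enumerate}
\item[(a)] $\pi$ is an immersion. We give $\Sigma$ the metric $\pi^*g$.
\item[(b)] The only point of $\Sigma$ over $p(y_i)$ is the centre of $D_i$.
\item[(c)] $|df|^2\ge b\circ\pi$.
\item[(d)] $p\pi$ is injective on each cap
$D_i^\pm=\{\pm t>t_0,\ |x|<t_1\}$.
\end{enumerate}
For (c), note that $b\circ\pi=0$ for $t$ near $0$. Elsewhere use
$|df|\ge2|t|/|\partial_t\pi|$ and \eqref{curve2}. The whole construction can
be made on a slightly larger ball, so we may assume that it extends a little
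beyond $\partial\Sigma$.

By \eqref{curve1}, the image of a cap depends only on the corresponding end
$z$. Denote it by $O_z$, and put $O_{\ga z}=\ga O_z$. Two caps over the same
$O_z$, possibly after a deck transformation, differ by a map
$(t,x')\mapsto(\pm t,R(t)x')$ with $R(t)$ orthogonal. So $f$, $|t|$, $|x'|$
and the Lebesgue measure $dx$ are well defined on $O_z$. Fix a non-zero smooth
function $\psi\ge0$ of $(|t|,|x'|)$ with compact support in the caps. Define
$\psi_z\in C_c^\infty(O_z)$ by $\psi_z\,d\mathrm{vol}=\psi\,dx$. The integral
\begin{equation}\label{hop}
I(\mu)=\int_{O_z}\psi_ze^{-2f/\mu}\,d\mathrm{vol}
\end{equation}
is then \emph{exactly independent of $z$}, and
$C^{-1}e^{-2t_1^2/\mu}\le I(\mu)\le Ce^{-2t_0^2/\mu}$.

\subsection{The model operator}
The tubes may cross each other and themselves in $M$. We separate their sheets
in the fibres of a bundle. Choose real smooth functions $\nu_1,\dots,\nu_k$ on
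$\Sigma$ with $\sum\nu_j^2=1$ such that $p\pi$ is injective on the support of
each. The unit vector $\nu=(\nu_1,\dots,\nu_k)$ satisfies
\begin{equation}\label{orth}
\nu(x)\perp\nu(\hat x)\qquad\text{if }x\ne\hat x\text{ and }
p\pi(x)=p\pi(\hat x).
\end{equation}
Put $\E=M\times\C^k$, and regard $\nu$ as a section of $\pi^*\tE$. With
$\Delta=d^*d$, let
\[
\Delta_f=\mu\Delta+(\Delta f)+\mu^{-1}|df|^2
\]
be the Witten Laplacian on $\Sigma$. It annihilates $e^{-f/\mu}$.

\begin{lemma}\label{model}
There are a Hermitian connection on $\E$ and smooth self-adjoint endomorphisms
$B^0$ and $V^0$, all independent of $\mu$, such that
\begin{equation}\label{implant}
(\pi^*\nabla)\nu=0,\qquad V^0\nu=|df|^2\nu,\qquad B^0\nu=(\Delta f)\nu
\qquad\text{on }\Sigma .
\end{equation}
Moreover $V^0\ge b$, and $V^0$ is of Morse type with zeros $p(y_i)$. Near
$y_i$, in a unitary frame whose first vector is $\nu$,
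\[
H^0:=\mu\nabla^*\nabla+B^0+\mu^{-1}V^0
=\Delta_f\oplus(\Delta_f+1)\oplus\dots\oplus(\Delta_f+1).
\]
\end{lemma}

\begin{proof}
Over a small ball about a point of $M$, the part of $\Sigma$ above the ball
lies on finitely many disjoint local inverses $\iota_1,\dots,\iota_r$ of
$p\pi$, where $r\ge0$. By \eqref{orth}, the sections $\nu\circ\iota_j$ are
orthonormal. Complete them to a unitary frame, and take all three objects
diagonal in this frame. On $\nu\circ\iota_j$ use the connection form
$-i(\pi\iota_j)^*\mathbf A$ and the entries $|df|^2\circ\iota_j$ and
$(\Delta f)\circ\iota_j$.

If the ball is centred at some $p(y_i)$, then $r=1$ by (b). On the remaining
vectors we use the same three entries, except that $1$ is added to the entry
of $B^0$. All other balls are chosen with closures avoiding the points
$p(y_i)$. There we use the entries $0$, $1+\max b$ and $0$ on the remaining
vectors. Now glue with a finite partition of unity. The conditions
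\eqref{implant} are preserved by convex combinations, and so is the inequality
$V^0\ge b$, which holds locally by (c). So is positive definiteness of $V^0$
away from the $p(y_i)$.
\end{proof}

For $\varphi\in C_c^\infty(\operatorname{int}\Sigma)$ define the section
$(\pi_*\varphi)(y)=\sum_{\pi(x)=y}\varphi(x)\nu(x)$ of $\tE$. By \eqref{orth},
$\pi_*$ is an $L^2$ isometry, and the spaces
$T_\ga\pi_*C_c^\infty(\operatorname{int}D_i)$ are mutually orthogonal, even
pointwise, for distinct pairs $(\ga,i)$. By \eqref{implant},
$H^0\pi_*=\pi_*\Delta_f$.

Let $\chi_i\in C_c^\infty(\operatorname{int}D_i)$ equal $1$ for $|x|\le2t_1$,
and put $u_i=\pi_*(\chi_ie^{-f/\mu})$. Let $J$ be the operator associated with
$u_1,\dots,u_N$ in Section~\ref{s:prel}, and let $\Pi$ be the projection onto
its range. Since $\Delta_f(\chi_ie^{-f/\mu})=[\mu\Delta,\chi_i]e^{-f/\mu}$, we
have
\begin{equation}\label{quasi}
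\|u_i\|^2\asymp\mu^{n/2},\qquad \|H^0\Pi\|\le C\mu^{-n/4}e^{-4t_1^2/\mu}.
\end{equation}

\begin{lemma}\label{coercive}
There is $c_2>0$ such that $(H^0u,u)\ge c_2\|u\|^2$ for all small $\mu$ and
all $u$ in the domain of $H^0$ with $\Pi u=0$.
\end{lemma}

\begin{proof}
The metric on $D_i$ is comparable with the Euclidean one. The Poincar\'e
inequality for the Gaussian measure $e^{-2|x|^2/\mu}dx$ therefore gives, for
$\varphi\in C_c^\infty(\operatorname{int}D_i)$,
\[
(\Delta_f\varphi,\varphi)
=\mu\int|d(e^{f/\mu}\varphi)|^2e^{-2f/\mu}\,d\mathrm{vol}
\ge c\inf_{w\in\C}\|\varphi-wg_i\|^2
=c\bigl(\|\varphi\|^2-|(\varphi,g_i)|^2\bigr).
\]
Here $g_i$ is $e^{-f/\mu}$ normalized in $L^2(D_i)$, and $c\in(0,1]$ is
independent of $\mu$.

Take a fixed smooth partition $\phi_0^2+\sum_{i,\ga}\phi_{i,\ga}^2=1$ on $\M$,
where the $\phi_{i,\ga}$ are the translates of a function $\phi_i$ which has
small support and equals $1$ near $y_i$. We also view $\phi_i$ as a function
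near the centre of $D_i$. On the support of $\phi_0$ we have
$B^0+\mu^{-1}V^0\ge1$ for small $\mu$. The IMS localization formula and
Lemma~\ref{model} give
\[
(H^0u,u)\ge(c-C\mu)\|u\|^2-c\sum_{i,\ga}|(u,T_\ga\pi_*(\phi_ig_i))|^2 .
\]
The section $\pi_*(\phi_ig_i)$ differs from $u_i/\|u_i\|$ by the image under
$\pi_*$ of a function on $D_i$ of norm $o(1)$. If $\Pi u=0$, Bessel's
inequality shows that the last sum is $o(1)\|u\|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}(1)}
We now couple the tubes at their caps.

\begin{lemma}\label{coupling}
There is a smooth self-adjoint endomorphism $B^1$ of $\E$, independent of
$\mu$, such that $J^*B^1J=I(\mu)h$ and $\|B^1J\|^2\le CI(\mu)$.
\end{lemma}

\begin{proof}
Consider a local monomial $T^L_\ga\otimes e_{ij}$. Let $z$ be an end of the
$i$th bridge such that $\ga^{-1}z$ is an end of the $j$th. The restrictions of
$\nu$ to the corresponding caps of $D_i$ and $D_j$ define unit sections $\nu'$
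over $O_z$ and $\nu''$ over $O_{\ga^{-1}z}$. Let $\Xi$ be the sum of the
$\Gamma$-translates of the endomorphism
\[
\psi_z\,\langle\,\cdot\,,T_\ga\nu''\rangle\,\nu',
\]
where the bracket is the inner product in the fibre. These translates have
disjoint supports by (d). By \eqref{orth}, on $O_z$ we have
\[
\langle T_{\ga'}u_{i'},\nu'\rangle=\delta_{\ga'e}\,\delta_{i'i}\,e^{-f/\mu},
\qquad
\langle T_{\ga'}u_{j'},T_\ga\nu''\rangle
=\delta_{\ga'\ga}\,\delta_{j'j}\,e^{-f/\mu}.
\]
Hence \eqref{compress} and \eqref{hop} give
$J^*\Xi J=I(\mu)T^L_\ga\otimes e_{ij}$. In the same way, $J^*\Xi^*\Xi J$ and
$J^*\Xi\Xi^*J$ equal $\int\psi_z^2e^{-2f/\mu}d\mathrm{vol}$ times $e_{jj}$ and
$e_{ii}$ respectively. This integral is at most $CI(\mu)$. Form the linear
combination of the endomorphisms $\Xi$ with the coefficients of $h$, and let
$B^1$ be its self-adjoint part.
\end{proof}

Put $V=V^0+\Lambda'\ge v$ and $B=B^0+\alpha B^1$, where the constant
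$\alpha>0$ will be chosen small. Then
\[
H:=H(\mu)-\Lambda'/\mu=H^0+\alpha B^1 .
\]
Put $\vartheta=\mu^{-n/2}I(\mu)$. Then $\vartheta\to0$, and
$\|H^0\Pi\|=o(\vartheta)$ by \eqref{quasi}. Let $L$ be the diagonal matrix
with entries $\|u_i\|^{-1}$. The isometry $JL$ identifies the operator
$A=\Pi B^1\Pi$ on the range of $\Pi$ with $I(\mu)LhL$. Thus
\[
\|A^{-1}\|\le C/\vartheta,\qquad \|B^1\Pi\|^2\le C\vartheta,
\]
and the negative spectral projection of $A$ has class $[LhL]_-=\xi$.

Write $H_{21}=(1-\Pi)H\Pi$, and let $H_{22}$ be the compression of $H$ to the
kernel of $\Pi$. If $\alpha\|B^1\|\le c_2/2$, then $H_{22}\ge c_2/2$ by
Lemma~\ref{coercive}. For $0\le t\le1$ consider
\[
H_t=\begin{pmatrix}\alpha A+t\,\Pi H^0\Pi&tH_{21}^*\\
tH_{21}&H_{22}\end{pmatrix},\qquad H_1=H .
\]
The Schur complement of $H_{22}$ differs from $\alpha A$ by an operator of
norm at most $C\alpha^2\vartheta+o(\vartheta)$, with $C$ independent of
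$\alpha$, $t$ and $\mu$. Fix $\alpha$ sufficiently small. Then for small $\mu$
the Schur complement is invertible, with inverse of norm at most
$C/(\alpha\vartheta)$. Consequently every $H_t$ is invertible, and
\[
\|H_t^{-1}\|\le C'/\vartheta\le e^{s'/\mu}
\]
for small $\mu$, because $2t_1^2<s'$. For $t=1$ this is \eqref{gap} with
$\lambda=\Lambda'/\mu$.

The operators $\Pi$, $H^0\Pi$ and $B^1\Pi$ have finitely many non-zero
coefficients, all of finite rank. So $H_t-H$ is a norm continuous path in
$\fA$. Since the resolvent of $H$ lies in $\fA$, the negative spectral
projections of the $H_t$ form a norm continuous path in $\fA$. It joins the
negative spectral projection of $A$ to $E(\lambda)$. Hence
$[E(\lambda)]=\xi$. \qed

\subsection{Scalar potentials and proof of Theorem~\ref{main2}(2)}

\begin{lemma}\label{osc}
Let $\Phi$ be a smooth positive definite endomorphism of $\E$, and let
$\eps>0$. Given $\nabla^\E$, there is another Hermitian connection on $\E$
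whose associated connection $\nabla'$ on $\tE$ satisfies
\[
\bigl|\,\|\nabla'u\|^2-\|\nabla u\|^2-(\Phi u,u)\bigr|
\le\eps(\|\nabla u\|^2+\|u\|^2),\qquad u\in C_c^\infty(\M,\tE).
\]
\end{lemma}

\begin{proof}
Take a finite partition $\sum\phi^2=1$ on $M$ subordinate to coordinate
charts. By induction it suffices to produce one term $\phi^2\Phi$. In the
chart, let $\omega$ be the unit 1-form dual to $\partial_2/|\partial_2|$, and
put
\[
\nabla'=\nabla+i\sqrt2\,\cos(mx_1)\,\phi\,\Phi^{1/2}\,\omega .
\]
Then $\|\nabla'u\|^2-\|\nabla u\|^2-(\phi^2\Phi u,u)$ is a sum, over the lifts
of the chart, of
\[
\int\cos(2mx_1)\langle G_1u,u\rangle\,dx
+\re\int\cos(mx_1)\langle\nabla_2u,G_2u\rangle\,dx .
\]
Here $G_1$ and $G_2$ are smooth, compactly supported in the chart, and
independent of $m$ and of the lift. In the first term, integrate by parts in
$x_1$. For the second, put $w=G_2u$, multiply the identity
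\[
\partial_1\langle\nabla_2u,w\rangle-\partial_2\langle\nabla_1u,w\rangle
=\langle[\nabla_1,\nabla_2]u,w\rangle+\langle\nabla_2u,\nabla_1w\rangle
-\langle\nabla_1u,\nabla_2w\rangle
\]
by $m^{-1}\sin(mx_1)$, and integrate. The curvature is $\Gamma$-invariant, so
the total error is at most $Cm^{-1}(\|\nabla u\|^2+\|u\|^2)$. Take $m$ large.
\end{proof}

Let $H(\mu)$ be the operator from part (1), and put $\beta=\|B\|+1$. For fixed
$\mu$, apply Lemma~\ref{osc} to
\[
\Phi=\mu^{-2}(V-v)+\mu^{-1}(B+\beta).
\]
As $\eps\to0$, the quadratic form of $\mu\nabla'^*\nabla'+\mu^{-1}v$ converges
to that of $H(\mu)+\beta$, uniformly on bounded subsets of the form domain.
The operators are uniformly bounded below and converge in the norm resolvent
sense \cite[Section VI.3]{Ka}. They commute with the same magnetic
translations. Hence, for small $\eps$, the point $\lambda=\Lambda'/\mu+\beta$
lies at distance at least $\frac12e^{-s'/\mu}$ from the spectrum of the new
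operator, and its label is $\xi$. A slight increase of $\Lambda'$ and $s'$
gives \eqref{gap} for small $\mu$. \qed

\section{Semiclassical vanishing of the higher traces}

A group $k$-cocycle $c$ is normalised if it vanishes whenever one of its
arguments, or the product of all of them, equals $e$. The associated higher
trace is
\begin{equation}\label{higher}
\tau_c\#\Tr(A_0,\dots,A_k)=\sum_{\ga_0\cdots\ga_k=e}
\Tr\bigl(A_0(\ga_0)\cdots A_k(\ga_k)\bigr)\,c(\ga_1,\dots,\ga_k)\,
\tr_\Gamma(T^L_{\ga_0}\cdots T^L_{\ga_k}),
\end{equation}
where $\tr_\Gamma$ is the canonical trace, so that the last factor has modulus
one. This is a cyclic cocycle on the algebra of finite sums with finite rank
coefficients; see \cite[Section 3.2]{KMS}.

\begin{proof}[Proof of Corollary~\ref{main3}]
Let $\B_a^1$ be the Banach algebra defined like $\B_a$, but with the trace
norm of the coefficients. It is a two-sided ideal in $\B_a$. By the growth
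assumption on $c$, the series \eqref{higher} converges absolutely on $\B_a^1$
and defines a bounded multilinear form. By density this form is a cyclic
cocycle.

Put $Q=\id\otimes E^0\in\B_a^1$. Since $a\le\kappa/\mu$, we have $Y\in\B_a$.
So $YQ$ and $QY^*$ lie in $\B_a^1$, and their two products are $E(\lambda)$
and $Q$. The value of an even cyclic cocycle on an idempotent depends only on
the class of the idempotent in $K_0$ \cite[Section III.3]{Co}. Therefore
\[
\tau_c\#\Tr(E(\lambda),\dots,E(\lambda))=\tau_c\#\Tr(Q,\dots,Q)
=c(e,\dots,e)\rank E^0=0 .
\]
For the last assertion put $w_i=Y(\delta_e\otimes e_i)$, where $(e_i)$ is an
orthonormal basis of the range of $E^0$. Then
$\|w_i\|_{L^2(\ga\F)}\le\|Y(\ga^{-1})\|$, and $\|Y\|_{\kappa/\mu}\le2$.
\end{proof}

\section{Quantum Hall effect}

On the Euclidean and the hyperbolic plane, the Kubo formula expresses the Hall
conductance in a gap as the pairing of the class of $E(\lambda)$ with a cyclic
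2-cocycle. This pairing is a non-zero homomorphism
$K_0(C^*_r(\Gamma,\bar\sigma))\to\R$ which vanishes on $[1]$; see
\cite{Bel,CHMM}. We use the same pairing for bundles of any rank. By
Theorems~\ref{main1} and~\ref{main2}, it remains to compute $G(\Lambda,s)$.

\begin{proof}[Proof of Corollary~\ref{main4}]
We use two standard facts about a closed oriented surface of positive genus. A
contractible simple closed curve bounds a unique disc. A compact connected
subsurface whose boundary curves are all non-contractible is
$\pi_1$-injective.

Let $s<S_H(\Lambda)$. Some non-contractible loop $l$ is disjoint from
$\overline\Omega$. So each $\Omega_j$ lies in a compact connected subsurface
$M_0$ disjoint from $l$. If $M_0$ lies in a disc, then $\Gamma_j$ is trivial.
Otherwise each contractible boundary curve of $M_0$ bounds a disc outside
$M_0$. Attach these discs to obtain a subsurface $M_1$. We have $M_1\ne M$,
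since $l$ cannot lie in a disc. Thus $\pi_1(M_1)$ is free and injects into
$\Gamma$, and its subgroup $\Gamma_j$ is free. A multiplier on a free group is
a coboundary, and $K_0$ of the reduced $C^*$-algebra of a free group is
generated by $[1]$ \cite{PV}. (The case of infinite rank follows by taking a
direct limit.) Hence $G(\Lambda,s)=0$.

Let $s>S_H(\Lambda)$. Choose a compact subsurface $M_0\subset\Omega$, not
necessarily connected, whose interior contains
$\{2\rho_\Lambda\le S_H(\Lambda)\}$. By the definition of $S_H$, every loop in
$M\setminus\operatorname{int}M_0$ is contractible in $M$. In particular, the
boundary curves of $M_0$ bound discs, and any two of these are nested or
disjoint. Remove the interiors of the maximal discs from $M$. The remaining
surface $M_1$ is connected, and $\pi_1(M_1)\to\Gamma$ is onto. Its interior
does not meet $\partial M_0$, and it contains a non-contractible loop.
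Therefore $M_1\subset M_0\subset\Omega$. So some $\Gamma_j$ equals $\Gamma$,
and $G(\Lambda,s)$ is the whole group.
\end{proof}

\end{document}
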